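\documentclass[reqno]{amsart}

\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bU}{\mathbf U}
\newcommand{\bC}{\mathbf C}
\newcommand{\eps}{\epsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Primitive characters and class sizes]{On a conjecture of Isaacs, Keller, Meierfrankenfeld and Moret\'o on primitive characters and class sizes}
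\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaacs, Keller, Meierfrankenfeld and Moret\'o conjectured in 2006 that the degree of a primitive character $\chi$ of a finite group divides the size of some conjugacy class. This is now known to be false. We show that it becomes true when one prime is considered at a time: the $p$-part of $\chi(1)$ divides a class size for every prime $p$ if the group is solvable, and for all but finitely many primes $p$ (independent of the group) in general. More precisely, the statement holds for all primes in every group whose composition factors avoid a fixed finite set of non-abelian simple groups. Previously it was known for groups of odd order.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems on the character degrees of a finite group have counterparts for its conjugacy class sizes (see the survey \cite{CC}), but few results compare the two sets of numbers directly. Any such comparison needs a hypothesis, since an extraspecial group of order $p^5$ has irreducible characters of degree $p^2$ and no class of size greater than $p$. Recall that an irreducible complex character is {\it primitive} if it is not induced from a proper subgroup. Isaacs, Keller, Meierfrankenfeld and Moret\'o \cite[Conjecture C]{IKMM} proposed that the degree of a primitive character always divides a class size; the problem also appears in Navarro's list \cite{Nav}. A solvable counterexample was recently given by Youmbai \cite{You}.

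The counterexample leaves open the following form of the conjecture, which is the one addressed by the main partial results. We write $n_p$ for the largest power of the prime $p$ dividing $n$.

\begin{conjecture}[The $p$-part of {\cite[Conjecture C]{IKMM}}]\label{conj}
Let $\chi$ be a primitive character of a finite group $G$, and let $p$ be a prime. Then $\chi(1)_p$ divides $|g^G|$ for some $g\in G$.
\end{conjecture}

The earlier work on this statement concerns solvable groups, and is tied to Peter Neumann's problem of finding elements with small fixed spaces in linear groups. For $G$ solvable, it was shown in \cite[Corollary D]{IKMM} that $\chi(1)_p$ divides the cube of some class size. Guralnick and Mar\'oti \cite{GMar} refined this, showing among other things that the class can be taken to consist of $p'$-elements. Marchi \cite{Mar} proved Conjecture \ref{conj} for groups of odd order.

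Our main result proves the conjecture for all finite groups, provided that finitely many non-abelian simple groups are excluded as composition factors.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ with the following property. Let $p$ be a prime, and let $G$ be a finite group in which every non-abelian composition factor of order divisible by $p$ has order greater than $c$. Then there is a $p'$-element $g\in G$ such that $\chi(1)_p$ divides $|g^G|$ for every primitive character $\chi$ of $G$.
\end{theorem}

The hypothesis is vacuous in two important cases.

\begin{corollary}\label{cor}
Conjecture \ref{conj} holds
\begin{itemize}
\item[(i)] for every prime $p$, if $G$ is solvable or, more generally, $p$-solvable;
\item[(ii)] for every finite group $G$, if $p>c$.
\end{itemize}
\end{corollary}

The conclusion cannot be improved by even one factor of $p$: for $q\ge 4$ even, the Steinberg character of $G=\SL_2(q)$ is primitive of degree $|G|_2$.

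Theorem \ref{t:main} comes from a statement in which no characters appear. Fix a chief series of $G$. Let $a_p(G)$ be the product of the orders of the non-central factors that are $p$-groups, and let $b_p(G)$ be the $p$-part of the product of the orders of the non-abelian factors.

\begin{theorem}\label{t:chief}
Let $p$ and $G$ be as in Theorem \ref{t:main}. Then there is a $p'$-element $g\in G$ such that
\[
|g^G|_p\ \ge\ a_p(G)^{1/2}\,b_p(G).
\]
\end{theorem}

This can be viewed as a $p$-local version of a conjecture of Neumann and Vaughan-Lee \cite{NVL}, proved in \cite{GMar}, which bounds the product of the orders of the non-central chief factors by the square of the largest class size. The exponent $1/2$ is optimal. Indeed, let $p$ be odd, let $E=C_2^n$, and let $V$ be the sum of all the nontrivial irreducible $\F_pE$-modules. For $G=V\rtimes E$ we have $a_p(G)=p^{2^n-1}$, while $|g^G|_p\le p^{2^{n-1}}$ for all $g\in G$.

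The paper is arranged as follows. Section \ref{sec:prelim} contains some general lemmas. In Section \ref{sec:reduction} we reduce both theorems to a statement about cosets of a simple group in its automorphism group (Theorem \ref{t:simple}). This is proved for alternating groups in Section \ref{sec:alt}, and for groups of Lie type, which take most of the work, in Sections \ref{sec:lie1} and \ref{sec:lie2}.

The method is adapted from the proof of Neumann's conjecture on primitive permutation groups by Garzoni, Guralnick and Liebeck \cite{GGL}, which builds in turn on \cite{GMal}. To control a simple group $S$ in a representation that is not known explicitly, they select an element from a short list of maximal tori, and bound its fixed space by showing that a few such elements generate $S$. The element is then small in two senses at once: it has a small centralizer in $S$, and a small fixed space on every nontrivial irreducible module. These are the two properties that we need, with the size of the centralizer now measured by its $p$-part. The new difficulty is that we construct $g$ from the top of a chief series downwards, so that on reaching a non-abelian factor we must work in a coset of outer automorphisms that has already been chosen. The explicit generation results of \cite{GGL,GMal} do not apply there. We replace them by a counting argument: the suitable elements fill so much of the coset that two of them must generate.

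No computer calculations are used. The proof depends on the classification of finite simple groups, and we have not computed a value for $c$. We therefore do not obtain Conjecture \ref{conj} in full: it remains open for groups having a non-abelian composition factor of order at most $c$ and divisible by $p$.

\section{Preliminaries}\label{sec:prelim}

In the first two lemmas, $1=N_0<N_1<\cdots<N_m=G$ is a chief series of a finite group $G$, and $X_i=N_i/N_{i-1}$.

\begin{lemma}\label{l:series}
For $g\in G$, the class size $|g^G|$ is divisible by $\prod_i|X_i:C_{X_i}(g)|$.
\end{lemma}

\begin{proof}
The group $C_{N_i}(g)/C_{N_{i-1}}(g)$ embeds in $C_{X_i}(g)$, so $|C_G(g)|$ divides $\prod_i|C_{X_i}(g)|$.
\end{proof}

\begin{lemma}\label{l:degree}
If $\chi$ is a primitive character of $G$, then $\chi(1)_p\le a_p(G)^{1/2}\,b_p(G)$.
\end{lemma}

\begin{proof}
By Clifford theory, the restriction of $\chi$ to $N_i$ is a multiple of a single irreducible character $\theta_i$. Hence $\theta_i$ restricts to $N_{i-1}$ as $e_i\theta_{i-1}$ for some integer $e_i$, and $\chi(1)=\prod_i e_i$. By \cite[Corollary 11.29 and Lemma 2.29]{Isaacs}, $e_i$ divides $|X_i|$ and $e_i^2\le |X_i|$. A central factor has prime order, so there $e_i=1$. For the non-central abelian factors we use $e_i\le|X_i|^{1/2}$, and for the non-abelian ones we use $(e_i)_p\le |X_i|_p$.
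\end{proof}

We shall use the following averaging theorem of Guralnick and Mar\'oti.

\begin{theorem}[{\cite[Theorem 1.1]{GMar}}]\label{t:average}
Let $G$ be a finite group, let $V$ be a finite-dimensional $G$-module over a field, and let $N$ be a normal subgroup of $G$ with no trivial composition factor on $V$. Then for every $y\in G$, the average of $\dim C_V(z)$ over $z\in yN$ is at most $\frac12\dim V$.
\end{theorem}

Our last lemma is the coset version of a standard argument from block theory.

\begin{lemma}\label{l:defect}
Let $S$ be a normal subgroup of a finite group $L$ such that $L/S$ is generated by a coset $A$. Suppose that $S$ has an $L$-invariant irreducible character $\theta$ with $\theta(1)_p=|S|_p$. Then $A$ contains an element $x$ such that $|C_S(x)|$ is prime to $p$.
\end{lemma}

\begin{proof}
Since $L/S$ is cyclic, $\theta$ extends to a character $\psi$ of $L$, and $\sum_{x\in A}|\psi(x)|^2=|S|$ by \cite[Lemma 8.14]{Isaacs}. Each $L$-class $K\subseteq A$ is a single $S$-class; let $x_K\in K$. Then
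\[
\frac{|S|}{\psi(1)}=\sum_{K\subseteq A}\frac{|K|\psi(x_K)}{\psi(1)}\,\psi(x_K^{-1}),
\]
and the numbers $|K|\psi(x_K^{\pm1})/\psi(1)$ are algebraic integers. Let $\mathfrak p$ be a prime ideal over $p$ in the ring of algebraic integers. If $p$ divides $|C_S(x_K)|$, then $|K|_p<\psi(1)_p$, and so $\psi(x_K^{-1})\in\mathfrak p$. This cannot hold for all $K$, as the left hand side is prime to $p$.
\end{proof}

\subsection*{Notation}
We identify a non-abelian simple group $S$ with its group of inner automorphisms. A {\it $p'$-coset} of $S$ is a coset of $S$ in $\Aut(S)$ whose order in $\Out(S)$ is prime to $p$. An element $x\in\Aut(S)$ has {\it $p$-defect zero} if $|C_S(x)|$ is prime to $p$. The $n$-th cyclotomic polynomial is denoted by $\Phi_n$.

\section{Reduction to simple groups}\label{sec:reduction}

What we need to know about simple groups is the following.

\begin{theorem}\label{t:simple}
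There is an absolute constant $c$ such that, if $S$ is a non-abelian finite simple group with $|S|>c$ and $p$ is any prime, then every $p'$-coset of $S$ contains elements $x_1,x_2$ of $p$-defect zero with $S\le\gen{x_1,x_2}$.
\end{theorem}

Throughout this section we assume Theorem \ref{t:simple}, and we derive Theorems \ref{t:main} and \ref{t:chief} with the same constant $c$. We first pass from a simple group to a chief factor. The way in which we generate a product of simple groups is taken from \cite[Section 2]{GMar}.

\begin{lemma}\label{l:factor}
Let $N\cong S^k$ be a normal subgroup of a finite group $G$, where $S$ is a non-abelian simple group with $|S|>c$, and let $y\in G$ be a $p'$-element. Then there is a probability distribution on $yN$ such that a random element $z$ has the following properties.
\begin{itemize}
\item[(i)] With probability $1$, $z$ is a $p'$-element and $|C_N(z)|$ is prime to $p$.
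\item[(ii)] If $V$ is a finite-dimensional $G$-module on which $N$ has no trivial composition factor, then the expected value of $\dim C_V(z)$ is at most $\frac12\dim V$.
\end{itemize}
\end{lemma}

\begin{proof}
For each orbit $\l=\lambda$ of $\gen y$ on the simple factors of $N$, let $M_\lambda$ be the product of the members of $\lambda$, and fix one member $S_\lambda$. For $z\in yN$, let $a_\lambda(z)$ be the automorphism of $S_\lambda$ induced by $z^{|\lambda|}$. Writing $z=y\prod_\lambda n_\lambda$ with $n_\lambda\in M_\lambda$, we see that $a_\lambda(z)$ depends only on $n_\lambda$, and lies in the $p'$-coset $A_\lambda=a_\lambda(y)S_\lambda$. Also
\begin{equation}\label{eq:cycles}
C_N(z)\cong\prod_\lambda C_{S_\lambda}(a_\lambda(z)).
\end{equation}
If $s\in S_\lambda$ and $l=|\lambda|$, then $(zs)^l=z^l\,s^{z^{l-1}}\cdots s^z s$, and all the factors after $z^l$ other than the last one centralize $S_\lambda$. Thus $a_\lambda(zs)=a_\lambda(z)s$.

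By Theorem \ref{t:simple}, $A_\lambda$ contains elements $x_{\lambda,1},x_{\lambda,2}$ of $p$-defect zero which generate a group containing $S_\lambda$. They are necessarily distinct. Choose $s_{\lambda,i}\in S_\lambda$ with $a_\lambda(y)s_{\lambda,i}=x_{\lambda,i}$, and put $z=y\prod_\lambda s_{\lambda,i(\lambda)}$, where the $i(\lambda)\in\{1,2\}$ are uniform and independent. By \eqref{eq:cycles}, $|C_N(z)|$ is prime to $p$. The $p$-part of $z$ lies in $C_N(z)$, so it is trivial, and (i) holds.

For (ii) it suffices to consider a composition factor $W$ of $V$ as a module for $\gen{y}N$. Some $M_\lambda$ acts nontrivially on $W$, and since $M_\lambda$ is normal in $\gen yN$ we have $C_W(M_\lambda)=0$. Fix the values $i(\mu)$ for $\mu\ne\lambda$. This leaves two equally likely elements $z_1,z_2$; let $H=\gen{z_1,z_2}$. Then $1\ne z_1^{-1}z_2\in H\cap S_\lambda$, and $H\cap S_\lambda$ is invariant under $x_{\lambda,1}$ and $x_{\lambda,2}$. Hence $S_\lambda\le H$, and so $M_\lambda\le H$. Therefore $C_W(z_1)\cap C_W(z_2)=0$, which gives $\dim C_W(z_1)+\dim C_W(z_2)\le\dim W$.
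\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chief}]
Take a chief series $1=N_0<\cdots<N_m=G$, with factors $X_i=N_i/N_{i-1}$. We construct random $p'$-elements $g_i\in G/N_i$ for $i=m,m-1,\ldots,0$, each a preimage of the one before. Given $g_i$, pick a $p'$-element $y\in G/N_{i-1}$ mapping to it, and choose $g_{i-1}\in yX_i$ as follows.
\begin{itemize}
\item[(1)] If $X_i$ is a $p$-group, put $g_{i-1}=y$.
\item[(2)] If $X_i$ is a $p'$-group, choose $g_{i-1}$ uniformly.
\item[(3)] Otherwise $X_i\cong S^k$, where $S$ is non-abelian of order divisible by $p$, so $|S|>c$. Choose $g_{i-1}$ as in Lemma \ref{l:factor}.
\end{itemize}
Put $g=g_0$. For each factor of type (3) we have $|X_i:C_{X_i}(g)|_p=|X_i|_p$, and these factors together contribute $b_p(G)$.

Now let $V=X_j$ be a non-central factor which is a $p$-group, and let $i$ be minimal such that $N_i$ does not centralize $V$. Then $V$ is an irreducible module for $G/N_{i-1}$ on which $X_i$ acts nontrivially. By Clifford's theorem, $X_i$ has no trivial composition factor on $V$; in particular it is not a $p$-group. The action of $g$ on $V$ is that of $g_{i-1}$. Conditioning on $g_i$, and applying Theorem \ref{t:average} in case (2) or Lemma \ref{l:factor}(ii) in case (3), we find that the expected value of $\log|V:C_V(g)|$ is at least $\frac12\log|V|$.

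Summing over all such $V$, we obtain a choice of $g$ with $\prod_V|V:C_V(g)|\ge a_p(G)^{1/2}$. The theorem now follows from Lemma \ref{l:series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
With $g$ as in Theorem \ref{t:chief}, Lemma \ref{l:degree} gives $\chi(1)_p\le|g^G|_p$ for every primitive character $\chi$.
\end{proof}

If $G$ is $p$-solvable then case (3) does not arise, so Corollary \ref{cor}(i) is now proved. It remains to establish Theorem \ref{t:simple}. By increasing $c$, we can disregard the sporadic groups and the Tits group.

\section{Alternating groups}\label{sec:alt}

\begin{lemma}
The conclusion of Theorem \ref{t:simple} holds for $S=A_n$ with $n\ge9$.
\end{lemma}

\begin{proof}
Let $A\subseteq S_n$ be a $p'$-coset. If $p=2$ then $A=A_n$, and we take $x$ to be a cycle of odd length $n$ or $n-1$. Suppose that $p$ is odd. Then $A$ contains either both cycle types $(n)$ and $(n-2,1,1)$, or both cycle types $(n-1,1)$ and $(n-2,2)$. In each pair, one of the two long cycles has length prime to $p$, and we take $x$ of that type. In all cases $x$ has $p$-defect zero.

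It is enough to find an involution $t$ with $A_n\le\gen{x,t}$. For then $\gen{x,x^t}$ has index at most $2$ in $\gen{x,t}$, and so contains $A_n$. Let the long cycle of $x$ be $(1,2,\ldots,l)$. If $l=n$ or $l=n-1$, take $t=(1,2)$ or $t=(1,n)$ respectively; then $\gen{x,t}=S_n$.

Assume $l=n-2$, and let $t=(1,n-1)(3,n)$. The group $\gen{x,t}$ is transitive. Suppose that $\Delta$ is a nontrivial block containing $n-1$. It is invariant under $x^2$ and has size at most $n/2$. So either $\Delta=\{n-1,n\}$, or $l$ is even and $\Delta$ consists of $n-1$ together with the odd or the even points of $\{1,\ldots,l\}$. In the first case $\Delta^t=\{1,3\}$ and $\Delta^{tx^2}=\{3,5\}$ are both blocks, which is absurd. In the second case $t$ fixes a point of $\Delta$, so $\Delta^t=\Delta$. Then $1\in\Delta$, hence $3\in\Delta$, hence $n\in\Delta$, again a contradiction. Thus $\gen{x,t}$ is primitive. A primitive group of degree greater than $8$ containing a double transposition contains $A_n$ (see \cite[Section 3.3]{DixMor}), so we are done.
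\end{proof}

\section{Groups of Lie type: preliminaries}\label{sec:lie1}

In this section and the next, $S=O^{r'}(\bG^F)$ is a finite simple group, where $\bG$ is a simple algebraic group of adjoint type and rank $\ell$ in characteristic $r$, and $F$ is a Steinberg endomorphism. We fix a prime $p$, possibly equal to $r$, and a $p'$-coset $A$ of $S$. General references are \cite{Carter,MT}.

Let $\bG_{\rm sc}\to\bG$ be the simply connected cover and let $Z$ be its kernel, as an abstract group. Then $\bG^F/S\cong H^1(\gen F,Z)$ has order at most $\ell+1$, and $\bG^F=S\bT^F$ for every $F$-stable maximal torus $\bT$.

\subsection{Automorphisms and Shintani descent}

Fix a pinning of $\bG$, with Borel subgroup $\bB_0=\bU_0\bT_0$. Let $\Psi$ be the group of abstract automorphisms of $\bG$ generated by the corresponding field and graph endomorphisms. Then $\Psi\cong\Z\times\Gamma$, where $\Gamma\in\{1,C_2,S_3\}$ is the group of graph automorphisms of the algebraic group. We call the projection $\bG\rtimes\Psi\to\Z$ the {\it degree}; the elements of positive degree act on $\bG$ as Steinberg endomorphisms. We may assume $F\in\Psi$, and by \cite[Theorems 2.5.1, 2.5.4]{GLS},
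\[
\Aut(S)=(\bG^F\rtimes C_\Psi(F))/\gen F .
\]
So we can identify $A$ with a coset of $S$ contained in $\bG^F\theta$, for some $\theta\in C_\Psi(F)$.

Consider the homomorphism $\Z^2\to\Psi$ sending the standard basis to $\theta,F$. There is another basis of $\Z^2$ whose images $F_1,\tau$ have positive degree and degree zero, respectively. Thus $\tau\in\Gamma$, and
\begin{equation}\label{eq:basis}
\theta=F_1^a\tau^b,\qquad F=F_1^f\tau^j,\qquad aj-bf=\pm1,\quad f\ge1 .
\end{equation}
If $\tau\ne1$ then $C_\Psi(\tau)=\Z\times\gen\tau$, and we choose the basis so that $F_1$ is a standard Frobenius map. Put $\Psi_0=\gen{\theta,F}=\gen{F_1}\times\gen\tau$. The index $|\Psi_0:\gen F|=f|\tau|$ divides the order of $A$ in $\Out(S)$, so
\begin{equation}\label{eq:coprime}
p\nmid f|\tau| .
\end{equation}

The change of basis \eqref{eq:basis} gives a bijection between the commuting pairs in $\bG\theta\times\bG F$ and the commuting pairs in $\bG F_1\times\bG\tau$. It commutes with conjugation by $\bG$, and corresponding pairs generate the same group. This is a form of Shintani descent (compare \cite{Harper}). For $x\in\bG^F\theta$, we write $(F_x,\sigma_x)$ for the pair corresponding to $(x,F)$. By the Lang--Steinberg theorem $F_x$ is $\bG$-conjugate to $F_1$, and so
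\begin{equation}\label{eq:cent}
C_{\bG^F}(x)=C_\bG(F_x)\cap C_\bG(\sigma_x),\qquad |C_S(x)|\le|\bG^{F_1}| .
\end{equation}

\subsection{The choice of a torus}

Let $\bH=(\bG^\tau)^\circ$. If $\tau=1$ then $\bH=\bG$. Otherwise $\bH$ is simple: it has type $B_m$ or $C_m$ with $m\ge\ell/2$, or type $F_4$, when $|\tau|=2$, and it has type $G_2$ when $|\tau|=3$. Since $\tau$ permutes a basis of the character group of $\bT_0$, the group $\bT_0^\tau$ is connected. It is a maximal torus of $\bH$, its centralizer in $\bG$ is $\bT_0$, and the Weyl group of $\bH$ is the group $W^\tau$ of fixed points of $\tau$ on the Weyl group $W$ of $\bG$ (see \cite[Section 1]{DM}).

Let $q$ be the common absolute value of the eigenvalues of $F_1$ on the character group of $\bT_0$. Table \ref{tab} lists the orders of some maximal tori of $\bH^{F_1}$, together with a number $d$. When $\tau=1$, this number is $|H^1(\gen{F_1},Z)|$. Pairs of tori of this kind were used by Babai, P\'alfy and Saxl \cite{BPS} to count $p$-regular elements in simple groups, and they play a similar role to the elements tabulated in \cite[Section 7]{GGL}.

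\begin{table}[ht]
\caption{Some maximal tori. Here $\eps,\eta\in\{\pm1\}$ and $\Phi_n=\Phi_n(q)$.}\label{tab}
\[
\begin{array}{lll}
\hline
\bH^{F_1} & d & \text{orders of tori}\\
\hline
A_{n-1}^\eps & (n,q-\eps) & (q^n-\eps^n)/(q-\eps),\quad q^{n-1}-\eps^{n-1}\\
B_n,\ C_n & (2,q-1) & q^n\pm1\\
D_n^\eps & (4,q^n-\eps) & q^n-\eps,\quad (q^{n-1}-\eta)(q-\eps\eta)\\
{}^2\!B_2 & 1 & q^2\pm\sqrt2q+1\\
{}^2\!G_2 & 1 & q^2\pm\sqrt3q+1\\
{}^2\!F_4 & 1 & q^4+q^2+1\pm\sqrt2q(q^2+1)\\
G_2 & 1 & \Phi_3,\quad\Phi_6\\
{}^3\!D_4 & 1 & \Phi_3^2,\quad\Phi_{12}\\
F_4 & 1 & \Phi_8,\quad\Phi_{12}\\
E_6^\eps & (3,q-\eps) & q^6+\eps q^3+1,\quad (q^2+\eps q+1)\Phi_{12}\\
E_7 & (2,q-1) & q^7\pm1\\
E_8 & 1 & \Phi_{24},\quad\Phi_{30}\\
\hline
\end{array}
\]
\end{table}

\begin{lemma}\label{l:table}
In each row of Table \ref{tab}, one of the listed orders has $p$-part equal to $d_p$.
\end{lemma}

\begin{proof}
Outside type $D_n$, the two orders have greatest common divisor $d$, which suffices. For example, in type $A$ the greatest common divisor divides $q-\eps$, and the two orders are congruent to $\pm n$ and $0$ modulo $q-\eps$.

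Consider type $D_n^\eps$, and put $m=p$ if $p$ is odd and $m=4$ if $p=2$. We may assume that $q$ is prime to $p$. If $q^n\not\equiv\eps\pmod m$, the first order has the required $p$-part. Otherwise, $q^{n-1}\equiv\eta\pmod m$ if and only if $q\equiv\eps\eta\pmod m$. Choose $\eta$ so that neither congruence holds. Then $(q^{n-1}-\eta)(q-\eps\eta)$ has $p$-part $1$ if $p$ is odd and $4$ if $p=2$, as required.
\end{proof}

Fix an $F_1$-stable maximal torus of $\bH$ as given by Lemma \ref{l:table}, and let $\bT$ be its centralizer in $\bG$. Then $\bT$ is $\bH$-conjugate to $\bT_0$. So it is a $\Psi_0$-stable maximal torus of $\bG$ lying in a $\tau$-stable Borel subgroup, and the torus we began with is $\bT^\tau$. Write $\bT^{\Psi_0}=(\bT^\tau)^{F_1}$; this is a subgroup of $\bG^F$.

\begin{lemma}\label{l:torus}
\begin{itemize}
\item[(i)] The group $\bT^{\Psi_0}\cap S$ has order prime to $p$.
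\item[(ii)] The group of fixed points of $\Psi_0$ on $N_\bG(\bT)/\bT$ has order at most $c_1\ell$, where $c_1$ is an absolute constant.
\item[(iii)] Let $M$ be the least value of $|\beta(\bT^{\Psi_0})|$ as $\beta$ runs over the roots of $\bH$ with respect to $\bT^\tau$. Then $M/\ell^3\to\infty$ as $|\bG^{F_1}|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\tau\ne1$ then $d$ divides $|\tau|$, so $|\bT^{\Psi_0}|$ is prime to $p$ by \eqref{eq:coprime}. Suppose $\tau=1$, so that $F=F_1^f$. The connecting homomorphism $\bT^{F_1}\to H^1(\gen{F_1},Z)$ is surjective, and both groups have $p$-part $d_p$. Hence it is injective on the Sylow $p$-subgroup of $\bT^{F_1}$. Since $p\nmid f$, the restriction map $H^1(\gen{F_1},Z)\to H^1(\gen F,Z)$ is injective on $p$-parts. The composite of the two maps has kernel $\bT^{F_1}\cap S$, and (i) follows.

(ii) The group in question is the group of fixed points of $F_1$ on the Weyl group of $\bT^\tau$ in $\bH$. We may assume that $\ell$ is large, so that $\bH$ is classical. Then $F_1$ acts through a signed permutation having one cycle of length $k\le \ell+1$ and at most one further cycle, of length $1$. Its centralizer in the Weyl group has order at most $4k$.

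(iii) Suppose first that $\ell$ is bounded, so that $q\to\infty$. Let $X$ be the character group of $\bT^\tau$. Then $m=|\beta(\bT^{\Psi_0})|$ is the order of $\beta$ in $X/(F_1-1)X$, so $m\beta=(F_1-1)\lambda$ for some nonzero $\lambda\in X$. With respect to a norm invariant under the Weyl group, $F_1$ multiplies lengths by $q$. Hence $m\|\beta\|\ge(q-1)\|\lambda\|$, and $M\to\infty$.

Now let $\ell$ be large. In the general linear, unitary, symplectic or orthogonal group corresponding to $\bH^{F_1}$, our torus has a cyclic factor of order $q^k\pm1$ coming from the long cycle, where $k\ge\ell/2-1$. Each root restricts to this factor as an $e$-th power map, where up to a sign and a power of $q$ the exponent $e$ is $1$, $2$ or $q^i\pm1$ with $0<i<k$. Since $(e,q^k\pm1)\le q^{k/2}+1$, the image has order at least $q^{k/2}-1$. Changing the isogeny type alters this order by a factor of at most $\ell+1$. Thus $M\ge q^{\ell/5}\ge2^{\ell/5}$ for all large $\ell$.
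\end{proof}

\subsection{Centralizers of elements normalizing the torus}

Put $T=\bT^F\cap S$. Since $\bG^F=S\bT^F$, the set $A\cap\bT^F\theta$ is a coset of $T$, which we denote by $A_0$. For $x\in A_0$ we have $F_x\in\bT F_1$ and $\sigma_x\in\bT\tau$, so these elements act on $\bT$ as $F_1$ and $\tau$ do.

\begin{lemma}\label{l:connected}
Let $x\in A_0$ and $\bC=C_\bG(\sigma_x)^\circ$. Then $\bC$ is reductive with maximal torus $\bT^\tau$, and it contains every $p$-element of $C_\bG(\sigma_x)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_x$. As $\sigma$ normalizes $\bT$ and a Borel subgroup containing it, the first assertion is contained in \cite[Th\'eor\`eme 1.8]{DM}.

Let $\bar x$ be the image of $x$ in $\Aut(S)$. Since $A$ is a $p'$-coset, the $p$-part of $\bar x$ lies in $S$. It is a power of $\bar x$, so it lies in $\bT^F$ and commutes with $x$. Hence it lies in $\bT^{\Psi_0}\cap S$, and is trivial by Lemma \ref{l:torus}(i). As $\sigma$ has degree zero, $\gen\sigma$ embeds in $\gen{x,F}/\gen F=\gen{\bar x}$. So $\sigma$ has order prime to $p$.

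Let $g\in C_\bG(\sigma)$ be a $p$-element. The preimage of $\gen g$ in $\bG_{\rm sc}$ is a finite abelian group, and $\sigma$ acts coprimely on its Sylow $p$-subgroup. Therefore $g$ has a preimage fixed by $\sigma$. The group of fixed points of $\sigma$ on $\bG_{\rm sc}$ is connected by \cite[Theorem 8.2]{St}, and so $g\in\bC$.
\end{proof}

\section{Groups of Lie type: the proof}\label{sec:lie2}

\subsection{Strategy of proof}

We keep the notation of Section \ref{sec:lie1}. The main step is the following estimate. For $A=S$, lower bounds of this order for the proportion of $p$-regular elements are proved in \cite{BPS}.

\begin{proposition}\label{p:proportion}
There is an absolute constant $\delta>0$ such that the proportion of elements of $A$ having $p$-defect zero is at least $\delta/\ell$.
\end{proposition}

When $\bG^{F_1}$ is large, the conjugates of $A_0$ supply enough elements. But $\bG^{F_1}$ can be small even though $S$ is large, since $f$ can be large. In that case $A_0$ may contain no element of $p$-defect zero. On the other hand, \eqref{eq:cent} shows that a single class is then enough, and we produce one by bringing in a regular unipotent element. Finally, we compare $\delta^2/\ell^2$ with the probability that two elements of $A$ fail to generate.

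\subsection{Existence of one class}

\begin{lemma}\label{l:exists}
The coset $A$ contains an element of $p$-defect zero.
\end{lemma}

\begin{proof}
If $p=r$, apply Lemma \ref{l:defect} to the Steinberg character of $S$. So assume that $p\ne r$.

\textbf{Case 1}: $r$ does not divide $|\tau|$. Take $x\in A_0$, and put $\sigma=\sigma_x$ and $\bC=C_\bG(\sigma)^\circ$. Here $\sigma$ has order prime to $r$. Let $\bU$ be the unipotent radical of an $F_x$-stable Borel subgroup of $\bC$, and let $u\in\bU$ be a regular unipotent element of $\bC$ fixed by $F_x$. Every semisimple element of $\bC$ commuting with $u$ is central in $\bC$ (see \cite[Section 5.1]{Carter} for these facts). Note that $x$ and $F$ normalize $\bU$, as they lie in $\gen{F_x,\sigma}$.

Under \eqref{eq:basis}, the commuting pair $(F_x,\sigma u)$ corresponds to $(xu^b,Fu^j)$. By the Lang--Steinberg theorem there is $v\in\bU$ with $(Fu^j)^v=F$. Put $x'=(xu^b)^v$. This element lies in $x\bU$ and commutes with $F$, so $x'\in x\bU^F\subseteq A$.

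Let $g$ be a $p$-element of $C_S(x')$, and put $h=g^{v^{-1}}$. Then $h$ commutes with $F_x$ and with $\sigma u$, hence also with the $r'$-part $\sigma$ and the $r$-part $u$ of the latter. By Lemma \ref{l:connected} we have $h\in\bC$, and so $h\in Z(\bC)\le\bT^\tau$. As $v\in\bC$, it follows that $g=h$. Thus $g\in\bT^{\Psi_0}\cap S$, and $g=1$ by Lemma \ref{l:torus}(i). So $x'$ has $p$-defect zero.

\textbf{Case 2}: $|\tau|=r$. We use a regular unipotent element of the coset $\tau\bG$, in the sense of Spaltenstein \cite{Spa}. Let $u=\prod_\alpha x_\alpha(1)\in\bU_0$, where $\alpha$ runs over representatives of the $\tau$-orbits on the simple roots, and put $y=\tau u$. Then $y$ commutes with the standard Frobenius map $F_1$.

We claim that $C_\bG(y)$ contains no nontrivial semisimple element. For a $\tau$-orbit $\mathcal O$ of simple roots, let $c_{\mathcal O}$ be the sum of the coordinate functions on $\bU_0$ at the roots in $\mathcal O$. This is a $\tau$-invariant homomorphism to the additive group. Hence every $\bU_0$-conjugate $\tau u'$ of $y$ satisfies $c_{\mathcal O}(u')=1$ for all $\mathcal O$.

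Suppose that $y$ normalizes a Borel subgroup other than $\bB_0$. By the Bruhat decomposition, some conjugate $\tau u'$ as above normalizes $\bB_0^w$ with $1\ne w\in W$. Then $w$ is fixed by $\tau$, and so $u'\in\bU_0\cap\bB_0^w$. But some $c_{\mathcal O}$ vanishes on this group, a contradiction. Therefore $C_\bG(y)\le\bB_0$. A semisimple element of $C_\bG(y)$ is now $\bU_0$-conjugate to an element $t\in\bT_0$ commuting with some $\tau u'$. Working modulo $\bU_0$ we see that $t$ commutes with $\tau$, and hence with $u'$. So in each orbit $\mathcal O$ one root, and therefore every root, is trivial on $t$. As $\bG$ is adjoint, $t=1$, which proves the claim.

The pair $(F_1,y)$ corresponds to a commuting pair in $\bG\theta\times\bG F$, which is $\bG$-conjugate to $(x,F)$ for some $x\in\bG^F\theta$. By the claim, $C_{\bG^F}(x)$ is an $r$-group. It remains to move $x$ into $A$. The $\bG^F$-orbits on the cosets of $S$ in $\bG^F\theta$ correspond to the elements of the group of coinvariants of $\theta$ on $\bG^F/S$. This is the group of coinvariants of $\Psi_0$ on $Z$, and it is trivial: if $r=2$ then $Z$ has odd order and is inverted by $\tau$, while if $r=3$ then $Z\cong C_2^2$ and $\tau$ permutes its involutions transitively. So a $\bG^F$-conjugate of $x$ lies in $A$.
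\end{proof}

\subsection{Counting elements}

Call $x\in\bT^F\theta$ {\it regular} if $C_\bG(\sigma_x)^\circ=\bT^\tau$. By Lemmas \ref{l:connected} and \ref{l:torus}(i), every regular element of $A_0$ has $p$-defect zero.

\begin{lemma}\label{l:regular}
If $|\bG^{F_1}|$ is greater than a suitable absolute constant, then at least half of the elements of $A_0$ are regular.
\end{lemma}

\begin{proof}
The $\bT$-classes of commuting pairs in $\bT\theta\times\bT F$ form the abelian group $H^1(\Z^2,\bT)$. By the Lang--Steinberg theorem, the homomorphism from $\bT^F$ to this group given by $t\mapsto(t\theta,F)$ is surjective. After the change of basis \eqref{eq:basis}, the same is true of the homomorphism from $\bT^{F_1}$ given by $y\mapsto(F_1,y\tau)$. So the proportion of non-regular elements in $\bT^F\theta$ equals the proportion of $y\in\bT^{F_1}$ with $C_\bG(y\tau)^\circ\ne\bT^\tau$.

For a $\tau$-orbit $\mathcal O$ of roots of $\bG$ with respect to $\bT$, put $\alpha_{\mathcal O}(y)=\prod_{\alpha\in\mathcal O}\alpha(y)$. On each root space belonging to $\mathcal O$, the element $(y\tau)^{|\mathcal O|}$ acts as $\alpha_{\mathcal O}(y)^{\pm1}$ times a sixth root of unity. Suppose that $\alpha_{\mathcal O}(y)^6\ne1$ for all $\mathcal O$. Then the fixed space of $y\tau$ on the Lie algebra of $\bG$ is the fixed space of $\tau$ on the Lie algebra of $\bT$, which has dimension $\dim\bT^\tau$. Hence $C_\bG(y\tau)^\circ=\bT^\tau$.

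The restriction of $\alpha_{\mathcal O}$ to $\bT^\tau$ is the $k$-th power of a root of $\bH$, for some $1\le k\le3$. So the image of $\bT^{F_1}$ under $\alpha_{\mathcal O}^6$ has order at least $M/18$, with $M$ as in Lemma \ref{l:torus}(iii). There are at most $4\ell^2$ roots, and so the proportion of non-regular elements in $\bT^F\theta$ is at most $72\ell^2/M$. Since $|\bT^F:T|\le\ell+1$, the proportion in $A_0$ is at most $72\ell^2(\ell+1)/M$. Now apply Lemma \ref{l:torus}(iii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:proportion}]
Let $c_2$ be the constant of Lemma \ref{l:regular}. If $|\bG^{F_1}|\le c_2$, take $x$ as in Lemma \ref{l:exists}. By \eqref{eq:cent}, its $S$-class makes up a proportion $1/|C_S(x)|\ge1/c_2$ of $A$.

Assume now that $|\bG^{F_1}|>c_2$, and let $Y$ be the set of regular elements of $A_0$, so that $|Y|\ge|T|/2$. Let $N$ be the group of elements of $S$ normalizing both $\bT$ and $A_0$. Then $N/T$ embeds in $N_\bG(\bT)/\bT$, and its image is fixed by $F$ and $\theta$. So $|N:T|\le c_1\ell$ by Lemma \ref{l:torus}(ii).

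An element $x\in Y$ determines $\bT$, which is the centralizer of $C_\bG(\sigma_x)^\circ$, and it then determines $A_0=xT$. Hence if $s\in S$ and $Y^s\cap Y\ne\emptyset$, then $s\in N$. It follows that the union of the $S$-conjugates of $Y$ has size at least
\[
|S:N|\,|Y|\ \ge\ \frac{|S|}{2c_1\ell}.
\]
All its elements lie in $A$ and have $p$-defect zero. So we may take $\delta=\min\{1/c_2,\,1/(2c_1)\}$.
\end{proof}

\subsection{Generation}

Let $L=\gen A\le\Aut(S)$, and let $\varepsilon(A)$ be the probability that two independent uniformly random elements of $A$ do not generate $L$. We need two known results.
\begin{itemize}
\item[(a)] (Liebeck and Shalev \cite{LS}.) For an almost simple group $L$ with socle $S$, the probability that two random elements of $L$ generate a subgroup containing $S$ tends to $1$ as $|L|\to\infty$.
\item[(b)] (H\"as\"a \cite{Hasa}.) If $L$ is almost simple, and its socle $S$ is a classical group of dimension $n$ over $\F_Q$, then $L$ has fewer than $2n^{5.2}+n\log_2\log_2Q$ conjugacy classes of maximal subgroups not containing $S$.
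\end{itemize}

\begin{lemma}\label{l:generation}
We have $\ell^2\varepsilon(A)\to0$ as $|S|\to\infty$.
\end{lemma}

\begin{proof}
Suppose first that $\ell$ is bounded. By Gasch\"utz's argument \cite{Gas}, every generating pair of $L/S$ lifts to the same number of generating pairs of $L$. Also $(A,A)$ is a generating pair of the cyclic group $L/S$, and at least a proportion $6/\pi^2$ of all pairs generate this group. So the probability that two random elements of $L$ generate a subgroup not containing $S$ is at least $(6/\pi^2)\varepsilon(A)$, and the result follows from (a).

Now let $\ell$ be large, so that $S$ is classical, of dimension $n\le2\ell+1$. Two elements of $A$ which fail to generate $L$ lie in a maximal subgroup $H$ with $HS=L$. Such a subgroup contains a proportion $1/|L:H|$ of $A$ and has at most $|L:H|$ conjugates. So its conjugacy class contributes at most $1/|L:H|$ to $\varepsilon(A)$. By the known minimal permutation degrees (see \cite[Section 5.2]{KL}), we have $|L:H|\ge Q^{\ell/2}$. Hence (b) gives
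\[
\varepsilon(A)\le\frac{2n^{5.2}+n\log_2\log_2Q}{Q^{\ell/2}},
\]
and so $\ell^2\varepsilon(A)\to0$ as $\ell\to\infty$, uniformly in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
By Section \ref{sec:alt} we may assume that $S$ is of Lie type. By Lemma \ref{l:generation}, there is an absolute constant $c$ such that $\varepsilon(A)<\delta^2/\ell^2$ whenever $|S|>c$. By Proposition \ref{p:proportion}, two random elements of $A$ both have $p$-defect zero with probability at least $\delta^2/\ell^2$. So some pair of elements of $p$-defect zero in $A$ generates $L$.
\end{proof}

This completes the proofs of Theorems \ref{t:main} and \ref{t:chief}, and hence of Corollary \ref{cor}.

\end{document}
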